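\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\begin{document}

\title{Oscillating holes of the complex Ginzburg-Landau equation near the defocusing nonlinear Schroedinger limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In simulations of the cubic-quintic complex Ginzburg-Landau equation, a standing hole starts to oscillate when its core loses stability. Near the nonlinear Schroedinger limit only the linear part of this bifurcation has been calculated, formally and for a very weak quintic term. Here the quintic gain coefficient may be as large as the cubic one. The hole is reduced to a moving point source in a nonlinear damped wave equation, and the reduction is used to prove that oscillating holes exist. The threshold, the frequency and the Landau coefficient are obtained in closed form. For a weak quintic term the bifurcation is supercritical and the oscillating holes are linearly stable. The Landau coefficient changes sign before the ratio of quintic to cubic coefficient reaches one percent.
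\end{abstract}
\maketitle

\section{Introduction}

With background density and sound velocity scaled to one, the defocusing nonlinear Schroedinger equation (NLSE) reads $\partial_tA=\frac i2\partial_x^2A+i(1-|A|^2)A$. Its dark solitons are $A=e^{i\sigma t}U_0(\xi)$, $\xi=x-vt$, with
\begin{equation}
U_0=e^{ik\xi}\,[\kappa\tanh\kappa\xi+i(v-k)],\qquad
\kappa^2=\rho-(v-k)^2,\qquad \rho=1-\sigma+vk-\tfrac12k^2 .
\label{sol}
\end{equation}
Weak dissipation and gain turn it into the complex Ginzburg-Landau equation (CGLE)
\begin{equation}
\partial_tA=\tfrac12(i+\beta)\partial_x^2A+i(1-|A|^2)A+G(|A|^2)A,\qquad
G(\rho)=r-\gamma\rho+\delta\rho^2 .
\label{CGLE}
\end{equation}
We fix the scale by $r=\gamma-\delta$, so that $G=\Gamma(1-\rho)+\delta(1-\rho)^2$ with $\Gamma=\gamma-2\delta$. Up to a uniform rotation and a factor $\sqrt2$ in the unit of length, this is the equation studied by Stiller, Popp and Kramer \cite{SPK}.

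For $\delta=0$ a one-parameter family of holes survives the perturbation \cite{NB}. A quintic term destroys the family and leaves the standing hole. Simulations show that this hole can undergo a Hopf bifurcation \cite{PRL,PSAK}, which was described by a two-mode normal form equivalent at leading order to
\begin{equation}
\ddot v=(\lambda_c-gv^2)\dot v-\omega^2v .
\label{phen}
\end{equation}
The closest earlier work is Ref.~\cite{SPK}. There the linear coefficients were derived by formal matching for $|\delta|\ll\gamma\sim\beta^2\ll1$, including the threshold $\gamma=\frac43\beta^2$. The coefficient $g$ was left open. Its sign had been inferred \cite{PSAK} from the numerical finding that moving holes are more stable than standing ones \cite{CM}.

Later work treated the existence of uniformly moving holes \cite{Doelman,LF} and the spectrum of standing holes for $\beta,\gamma,\delta$ of equal order \cite{KR}. Spectrally stable standing holes were shown to be nonlinearly stable \cite{BNSZ}. There is also a general theory of defects and their bifurcations \cite{SS}, and of the shelves radiated by perturbed dark solitons \cite{ANHF,OPY}. To our knowledge none of this work establishes the oscillating holes or gives the direction of their bifurcation.

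The purpose of this paper is to do both, without assuming $|\delta|\ll\gamma$. We use the parameters
\begin{equation}
s=\frac{2\beta^2}{3\Gamma},\qquad d=\frac{4\delta}{5\Gamma}=-\frac{8\alpha^2}{3+5\alpha^2},\qquad 0<\alpha<1 ,
\end{equation}
with $\beta,\Gamma>0$. The whole quadrant $\gamma>0>\delta$ is contained in the range $\alpha^2<1/5$. For $\alpha$ in any compact subset of $(0,1)$ and $\Gamma$ sufficiently small we prove the following.

i) There is a value $\beta_H$ at which a simple pair of eigenvalues $\pm i\omega_H$ of the standing hole crosses the imaginary axis transversally. The unstable side is $\beta<\beta_H$. At $\beta_H$ there is no other spectrum in the closed right half plane, except at the origin. Up to relative errors $O(\sqrt\Gamma)$,
\begin{equation}
\beta_H^4=\frac{9\,(\gamma-\frac65\delta)^3}{16\,(\gamma-\frac32\delta)},\qquad
\omega_H^2=\frac{2\,|\delta|\,(\gamma-\frac65\delta)^2}{15\,(\gamma-\frac32\delta)} .
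\label{main1}
\end{equation}

ii) At fixed $\gamma$ and $\delta$, a branch of exact solutions of the CGLE bifurcates from $\beta_H$. They are periodic in time up to a uniform rotation, and they approach plane waves exponentially for $x\to\pm\infty$. The minimum of $|A|$ lies at $x_h=a\cos\omega t+O(a^3)$, and
\begin{equation}
\frac{\beta^2}{\beta_H^2}=1+S_\Gamma\Big(\frac{\beta_H^2a}{3}\Big)^2+O(a^4),\qquad S_\Gamma=S(\alpha)+O(\sqrt\Gamma).
\label{main2}
\end{equation}
The function $S$ is given explicitly in eq.~(\ref{S}). For small $a$ the oscillating holes are linearly stable if $S_\Gamma<0$ and unstable if $S_\Gamma>0$. The norm is specified in Sec.~\ref{hopf}.

iii) For small $\alpha$ one has $S=-\frac29\alpha^2+O(\alpha^4)$, so the bifurcation is supercritical. In the units of Ref.~\cite{SPK} this corresponds to $g=\gamma/24$. On the other hand, $S>0$ at $\delta/\gamma=-2/237$ and at $\delta/\gamma=-5/6$. Hence the Hopf line contains a degenerate point, with $|\delta|/\gamma<0.0085$, at which the direction of the bifurcation reverses.

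Three ideas are taken from Ref.~\cite{SPK}: the scaling $\gamma\sim\beta^2$, the solvability condition with a localized mode, and the use of PT symmetry to eliminate even orders. The new step is to keep the nonlinear dynamics of the far field, which evolves on the same time scale as the core.

\section{Reduction to a moving source}
\label{red}

We write $A=e^{i\theta(t)}U(\xi,t)$ with $\xi=x-x_h(t)$, $v=\dot x_h$ and $\sigma_0=\dot\theta$. Then
\begin{equation}
i\sigma_0U-vU'-\tfrac i2U''-i(1-|U|^2)U=F:=\tfrac\beta2U''+G(|U|^2)U-\partial_tU ,
\label{co}
\end{equation}
where the prime denotes $\partial_\xi$. Near a black soliton, $x_h$ and $\theta$ are fixed uniquely by
\begin{equation}
U(0)=iy_1,\qquad U'(0)=y_2,\qquad y_1,y_2\ \text{real}.
\label{norm}
\end{equation}
Thus $x_h$ is the position of the minimum of $|A|$. Outside the core we put $U=Re^{i\varphi}$, $q=\varphi'$ and $\sigma=\sigma_0+\partial_t\varphi$. The slow variables are
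\begin{equation}
T=\Gamma t,\quad X=\Gamma x,\quad \Xi=\Gamma\xi,\qquad
q=-\frac\Gamma\beta\,C,\quad \sigma=\frac\Gamma\beta\,P,\quad M=P+vC .
\label{scal}
\end{equation}

Appendix~\ref{A} shows that for $\Gamma\to0$ at fixed $s$ and $d$ the far field obeys, in the laboratory frame,
\begin{equation}
C_T+M_X=0,\qquad M_T+C_X=C^2-2M .
\label{far}
\end{equation}
This is the Jin-Xin relaxation system \cite{JX} for the Burgers equation. The two sides are joined at $X=\Gamma x_h$ by
\begin{gather}
[P]=0,\qquad [C]=2s\sqrt{1-v^2},\label{jump}\\
\frac{3}{2}\,\frac{v_T}{1-v^2}=(1+d-dv^2)\,v-\langle C\rangle .\label{vel}
\end{gather}
Here $[\,\cdot\,]$ is the right minus the left value, and $\langle\,\cdot\,\rangle$ is their mean. With $C=\phi_X$ and $M=-\phi_T$, eq.~(\ref{far}) becomes
\begin{equation}
\phi_{TT}+2\phi_T-\phi_{XX}+\phi_X^2=0 .
\label{wave}
\end{equation}
The phase $\phi$ is continuous at the hole and has a kink of prescribed strength there.

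For uniform motion between plane waves one has $M=C^2/2$, and $[P]=0$ gives $v=\langle C\rangle$. If $d=0$, eq.~(\ref{vel}) then holds for every $v$, which is the Nozaki-Bekki family. If $d\ne0$, only $v=0$ remains.

We now state the exact sense in which this limit problem represents the CGLE. Let $\mathbb A$ be the algebra of real-valued polynomials in $z,\bar z$, with all terms above a fixed degree dropped. Let $\partial_T$ act on it by $\partial_Tz=\lambda z$ and the product rule. For $v,\sigma_0,\Re U,\Im U\in\mathbb A$, eq.~(\ref{co}) is a finite system of ordinary differential equations in $\xi$.

Degree zero is the stationary problem. Degree one adds the eigenvalue problem for the growth rate $\Lambda=\Gamma\lambda$. Degree three, with $\lambda=i\Omega$ and with $\Omega$ and $s$ depending on $|z|^2$, contains the expansion of a periodic solution up to its Landau coefficient. In each case one calculates with elements of $\mathbb A$ as with functions of time. We call a solution \emph{outgoing} if $R,R',q,\sigma$ stay close to the values of the emitted plane waves for all large $|\xi|$.

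The result of Appendix~\ref{A} is the following. Let $0<s<1$, and let $\lambda$ lie in a bounded part of the closed right half plane or sufficiently near it. Then there is an $\mathbb A$-valued function
\begin{equation}
{\cal F}_\Gamma(v;s,d,\lambda),
\label{calF}
\end{equation}
defined for small $v\in\mathbb A$, which is differentiable to any given order in its arguments and in $\sqrt\Gamma\ge0$. Every outgoing solution near the black soliton satisfies ${\cal F}_\Gamma=0$ and is determined by $v$. For the stationary and the linearized problem the converse also holds. The function ${\cal F}_0$ is the difference of the two sides of eq.~(\ref{vel}), with $\langle C\rangle$ determined by eqs.~(\ref{far}) and (\ref{jump}).

\section{Core instability}
\label{core}

The standing hole of the limit problem is $v=0$, $C=\pm s$, $M=s^2/2$. Far-field perturbations $e^{\lambda T+\nu|X|}$ satisfy $\nu^2-2s\nu=\lambda^2+2\lambda$. One root is
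\begin{equation}
\nu(\lambda,s)=s-\sqrt{s^2+2\lambda+\lambda^2}.
\label{nu}
\end{equation}
For $s<1$ and $\Re\lambda\ge0$ the square root has real part at least $s$, with equality only at $\lambda=0$. So (\ref{nu}) is the outgoing root, and the other root has real part at least $2s$.

We mark perturbations by the index 1. On the outgoing mode $M_1=\pm ZC_1$, where
\[
Z=-\frac\lambda\nu=\frac{2s-\nu}{2+\lambda}\neq0 .
\]
Equations (\ref{jump}) give $C_1=sv_1/Z$ on both sides. Equation (\ref{vel}) then becomes $h(\lambda)v_1=0$, with
\begin{equation}
h(\lambda)=\frac{H(\lambda,s)}{\lambda},\qquad
H(\lambda,s)=\tfrac32\lambda^2-(1+d)\lambda-s\,\nu(\lambda,s).
\label{H}
\end{equation}

Since $h(0)=-d\ne0$, the stationary equation ${\cal F}_\Gamma=0$ has a locally unique solution for small $\Gamma$. By reflection symmetry it has $v=0$ and is odd in $x$. This is the standing hole of the CGLE. It approaches its plane waves at a rate of order one.

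The linearization of ${\cal F}_\Gamma$ at this hole multiplies $v_1$ by a function $h_\Gamma(\lambda)=h(\lambda)+O(\sqrt\Gamma)$. It is holomorphic, because the tangent spaces that enter its construction are defined by growth rates of a linear equation holomorphic in $\lambda$. For $\lambda\ne0$ the change to the moving frame and all eliminations are holomorphic and invertible. The zeros of $h_\Gamma$ are therefore the eigenvalues, with their algebraic multiplicities. At $\lambda=0$, the fact that $h_\Gamma(0)\neq0$ means that the translation and phase modes are the only outgoing neutral modes and have no generalized eigenfunctions.

Eliminating the square root, we find that every zero of $h$ satisfies
\begin{equation}
\tfrac94\lambda^3-3(1+d)\lambda^2+\big[(1+d)^2-4s^2\big]\lambda+2s^2d=0 .
\label{cubic}
\end{equation}
For $-1<d<0$ this equation has imaginary roots $\pm i\Omega_H$ exactly at
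\begin{equation}
s_H^2=\frac{2(1+d)^3}{8+5d},\qquad \Omega_H^2=\frac{-4d(1+d)^2}{3(8+5d)} .
\label{sH}
\end{equation}
Note that $s_H<1/2$. A root of (\ref{cubic}) is a zero of $h$ if $\nu=\lambda(\frac32\lambda-1-d)/s$ is the outgoing exponent. For $\pm i\Omega_H$ this is so, since $\Re\nu<0$. The third root $\frac43(1+d)$ gives $\nu>0$ and is spurious.

At threshold everything is rational in $p=-i\alpha$. With $\lambda=i\Omega_H$ and $m=8p/[3(1+p^2)]$ one finds
\begin{equation}
\lambda=-\tfrac23(1+d)p,\qquad
\mu:=\frac{\nu}{s_H}=m(1+p),\qquad
\ell:=\frac{\lambda^2}{s_H^2}=\tfrac23mp,\qquad
\frac{\lambda}{s_H^2}=-m(1-mp).
\label{par}
\end{equation}
The partial derivatives of $H$ are
\begin{equation}
(1-\mu)H_\lambda=(1-\mu)(3\lambda-1-d)+1+\lambda=\frac{8p^2(2+p)}{3-5p^2},\qquad
(1-\mu)H_s=s_H\mu^2 .
\label{der}
\end{equation}
Thus the zeros are simple. Since $\Re[(2-p)\mu^2]=2m^2$, they cross with
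\begin{equation}
\Re\frac{d\lambda}{ds}=-\frac{s_H(3-5p^2)\,m^2}{4p^2(4-p^2)}<0 .
\label{trans}
\end{equation}

By Rouch\'e's theorem and the implicit function theorem, these statements carry over to $h_\Gamma$ on bounded sets of $\lambda$. Appendix~\ref{B} locates the continuous spectrum and excludes eigenvalues with $|\Lambda|/\Gamma\to\infty$. This proves i), since eq.~(\ref{main1}) is eq.~(\ref{sH}) in the original parameters.

For small $d$ and $s\ne\frac12$, the small zero of $h$ gives $\Lambda=\frac85\delta/(4-s^{-2})$. This is the acceleration rate of Ref.~\cite{SPK} at leading order, with its pole at $\gamma=\frac43\beta^2$. It shows that holes are decelerated, and can oscillate, for $\delta<0$. This sign agrees with the formula for the rate in \cite{SPK} and with \cite{PSAK}, although the verbal discussion in \cite{SPK} states the opposite one.

For $\delta/\gamma\to0$ we obtain $\omega_H^2=\frac2{15}\gamma|\delta|$. The frequency formula in the arXiv version of \cite{SPK} tends to $8/11$ of this value. The two agree if, in the coefficient of $\ddot k$ in the phase-conservation condition of that paper, $2/\gamma^2$ is replaced by $1/(2\gamma^2)$.

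\section{Hopf bifurcation}
\label{hopf}

We now fix a small $\Gamma$ and construct the oscillating holes. The usual Hopf theorem does not apply directly, because the continuous spectrum touches the origin. We therefore take the emitted wave number as an additional unknown, as is customary for defects \cite{SS}.

Let $R_qe^{i(qx+\sigma_qt)}$ be the plane waves, and let $\chi(x)$ be smooth and even, with $\chi=|x|$ for $|x|\ge1$. We make the ansatz
\begin{equation}
A=e^{i(q\chi(x)+\sigma_qt)}\,[R_q\chi'(x)+W(x,\vartheta)],\qquad \vartheta=\omega t,\qquad
W(-x,\vartheta+\pi)=-W(x,\vartheta).
\label{ans}
\end{equation}
Here $W$ is $2\pi$-periodic, and $e^{\eta|x|}W\in H^1_\vartheta L^2_x\cap L^2_\vartheta H^2_x$ with a small $\eta>0$. Such functions are bounded, and for $W=0$ the residual of the CGLE has compact support. The CGLE is therefore an analytic map of $(W,q,\omega,\beta)$ into the weighted $L^2$ space. The standing holes are a family of its zeros.

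The derivative with respect to $(W,q)$ at threshold is diagonal in the harmonics $e^{in\vartheta}$. By parity, each harmonic is a problem on $x>0$ with two boundary conditions at $x=0$.

For $n\ne0$, two of the four far-field exponents have negative real part (Appendix~\ref{B}). These real parts tend to $-\infty$ for $|n|\to\infty$, so one $\eta$ serves for all $n$, and the Fredholm index is zero. By i), the harmonics $|n|\ge2$ are invertible. Since the linearized operator is sectorial, their inverses obey the usual uniform parabolic bounds. The harmonics $n=\pm1$ contain the critical eigenfunction. It is even, because it is simple and $v_1\ne0$.

For $n=0$ the functions are odd, and only one exponent is negative. The operator acting on $W$ has index $-1$, and the unknown $q$ raises the index to zero. An element of the kernel would give an odd outgoing neutral mode. By Sec.~\ref{core} this is a multiple of the phase mode, which the decay of $W$ excludes. So this block is invertible.

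Lyapunov-Schmidt reduction and invariance under time shifts now leave one complex equation $a\,f(a^2,\omega,\beta)=0$ for the amplitude $a$. Here $f(0,\omega,\beta)$ is a nonzero multiple of $i\omega-\Lambda(\beta)$, where $\Lambda(\beta)$ is the critical eigenvalue. By transversality the equation has a unique analytic solution $\omega(a^2)$, $\beta(a^2)$. This is the branch in ii). We normalize $a$ as the first harmonic of $x_h$, which has only odd harmonics by (\ref{ans}).

Next we show that the coefficient $S_\Gamma$ in eq.~(\ref{main2}) can be calculated from the limit problem. Put $z=\frac13\beta_H^2ae^{i\vartheta}$, pass to the frame (\ref{norm}), and truncate the Taylor series of the branch at degree three. Since $W$ decays, the coefficients of $R,R',q,\sigma$ are bounded in $\xi$. Replacing $z$ by $\varepsilon z$ therefore gives an outgoing solution over $\mathbb A$ for all small $\varepsilon$, and ${\cal F}_\Gamma$ vanishes on it.

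The component $z^2\bar z$ of this identity at order $\varepsilon^3$ is a pair of real linear equations for $S_\Gamma$ and the frequency shift. Their coefficients are derivatives of ${\cal F}_\Gamma$, so they differ from those of ${\cal F}_0$ by $O(\sqrt\Gamma)$. The limiting system is regular by eq.~(\ref{trans}). Hence $S_\Gamma=S+O(\sqrt\Gamma)$, where $S$ is the coefficient of the limit problem.

It remains to determine the stability of the branch. Sources transport perturbations outward, so we measure perturbations in $L^2$ with the weight $e^{-\eta|x|}$, $\eta>0$ small. In this space the continuous spectrum lies strictly in the left half plane (Appendix~\ref{B}). At $a=0$ the period map thus has the multiplier 1 with multiplicity four, from $\Lambda=0,0,\pm i\omega_H$. The rest of its spectrum lies strictly inside the unit circle.

After the phase factor in (\ref{ans}) is removed, the period map depends smoothly on $a$. Three multipliers stay at 1, owing to invariance under space, time and phase shifts. The Floquet exponent $\varrho$ of the fourth follows by the argument of Crandall and Rabinowitz \cite{CR}, which we adapt here.

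Write $A=e^{i\sigma_qt}\hat A$, with $\hat A=A_0+aA_1+O(a^2)$. Let $L_0(\beta)$ be the linearized operator of the standing hole $A_0$, and let ${\cal D}=\omega\partial_\vartheta-L(\vartheta)$ be the linearization at $\hat A$. Differentiate the equations for $\hat A$ and $A_0$ and subtract. For $V=\partial_a\hat A-\beta'(a)\,\partial_\beta A_0$ this gives
\[
{\cal D}V=\beta'(a)\Big[a\,\frac{dL_0}{d\beta}A_1+O(a^2)\Big]+\text{multiples of }\partial_\vartheta\hat A\text{ and }i\hat A .
\]
The polynomial growth in $x$ of these terms is absorbed by the weight.

Now project on the adjoint Floquet function for $\varrho$ that annihilates the three symmetry modes. It annihilates the range of ${\cal D}+\varrho$, and for $a\to0$ it tends to the mode dual to $A_1$. The result is
\begin{equation}
\varrho=-a\,\beta'(a)\Big[\Re\frac{d\Lambda}{d\beta}+o(1)\Big].
\end{equation}
By eq.~(\ref{trans}), $\varrho$ has the sign of $S_\Gamma$. This proves ii), with $S$ still to be evaluated.

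\section{Landau coefficient}

By the symmetry in (\ref{ans}) it suffices to solve eq.~(\ref{wave}) to the right of the hole. Put $Y=s_HX$ and $\phi=cX-\frac12c^2T+\psi$, where $c$ is the asymptotic value of $C$. Then
\begin{equation}
s_H^{-2}(\psi_{TT}+2\psi_T)-\psi_{YY}+2(c/s_H)\psi_Y+\psi_Y^2=0 .
\label{psi}
\end{equation}
The hole is at $Y_h=z+\bar z$, up to a third harmonic, and $v=\partial_TY_h/s_H$. Conditions (\ref{jump}) and (\ref{vel}) at $Y=Y_h$ become
\begin{align}
cY_h/s_H+\psi&=0 &&\text{(odd harmonics)},\label{b1}\\
c+s_H\psi_Y&=s\sqrt{1-v^2} &&\text{(even harmonics)},\label{b2}\\
s_H\psi_Y&=(1+d-dv^2)v-\tfrac32v_T/(1-v^2) &&\text{(odd harmonics)}.\label{b3}
\end{align}
We expand $s=s_H(1+S|z|^2)$, $c=s_H(1+c_2|z|^2)$ and $\lambda=i(\Omega_H+\Omega_2|z|^2)$.

At first order $\psi=-ze^{\mu Y}+\text{c.c.}$ At second order we need the exponents
\[
\mu_0=\mu+\bar\mu,\qquad \mu_2=1-\sqrt{1+4\ell+4\lambda/s_H^2},
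\]
where $\mu_2$ belongs to the free outgoing second harmonic. The second-order part of $\psi_Y$ is
\[
\big[z^2(B_2e^{2\mu Y}+A_2e^{\mu_2Y})+\text{c.c.}\big]+|z|^2B_0e^{\mu_0Y}.
\]
Equation (\ref{psi}) gives $B_2$ and $B_0$, and eq.~(\ref{b2}) gives $A_2$ and $c_2$:
\begin{gather}
B_2=\frac{\mu^3}{\mu^2-\ell},\qquad B_0=-\frac{2|\mu|^2}{2-\mu_0},\qquad A_2=\mu^2-\frac\ell2-B_2,\nonumber\\
c_2=S+c_0,\qquad c_0:=\mu^2+\bar\mu^2+\ell-B_0 .
\label{second}
\end{gather}

At third order it is convenient to use $N=\psi_Y-\nu(\lambda,c)\psi/s_H$, which vanishes on the free first harmonic. Let $N_3z|z|^2$ be the first harmonic of $N$ at $Y=Y_h$. It has two contributions.

The first comes from the bulk. The coefficient of $z|z|^2$ in eq.~(\ref{psi}) gives
\[
(\partial_Y-2+\mu)N=-2\mu B_0e^{(\mu+\mu_0)Y}-2\bar\mu\big(B_2e^{(2\mu+\bar\mu)Y}+A_2e^{(\mu_2+\bar\mu)Y}\big).
\]
With $D(u)=2-\mu_0-u$, the decaying solution has at $Y=0$ the value
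\[
\frac{2\mu B_0+2\bar\mu B_2}{D(2\mu)}+\frac{2\bar\mu A_2}{D(\mu_2)} .
\]
The second comes from the displacement of the hole, $Y_hN_Y+\frac12Y_h^2N_{YY}$, and equals
\[
\mu B_2+(\mu_2-\mu)A_2+\bar\mu B_0+\tfrac12(\mu-\bar\mu)\bar\mu^2 .
\]
We add the two and use $(2\mu-\mu_2)(2\mu+\mu_2-2)=2(\mu^2-\ell)$. This yields $N_3=n_1+n_2+n_3+n_4$, with
\begin{align}
n_1&=B_0\Big(\frac{2\mu}{D(2\mu)}+\bar\mu\Big), &
n_2&=\Big(\mu^2-\frac\ell2\Big)\Big(\frac{2\bar\mu}{D(\mu_2)}+\mu_2-\mu\Big),\nonumber\\
n_3&=-\frac{2\mu^3}{2-2\mu-\mu_2}\Big(1+\frac{2\bar\mu}{D(2\mu)D(\mu_2)}\Big), &
n_4&=m\bar\mu^2 .
\label{n}
\end{align}

Now insert $\psi_Y=\nu\psi/s_H+N$ and eq.~(\ref{b1}) into eq.~(\ref{b3}). The first harmonic is
\begin{equation}
\frac{H(\lambda,c)}{s_H^2}+K|z|^2=0,\qquad K=N_3-\frac32\ell^2-3d\,\ell\,\frac{\lambda}{s_H^2}.
\label{K}
\end{equation}
Its terms of order $|z|^2$ give $i\Omega_2H_\lambda/s_H^2+c_2\mu^2/(1-\mu)+K=0$. By eq.~(\ref{der}), the product $(2-p)(1-\mu)H_\lambda$ is real. Multiplying by $(2-p)(1-\mu)$ and taking the real part therefore removes $\Omega_2$, and we arrive at
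\begin{equation}
S(\alpha)=-c_0-\frac{\Re\,[(2-p)(1-\mu)K]}{2m^2}.
\label{S}
\end{equation}
Together with eqs.~(\ref{par}) and (\ref{second})--(\ref{K}) this is an explicit algebraic function. It is analytic for $0<\alpha<1$, since $\mu$, $\mu_0$ and $\mu_2$ have negative real parts.

For small $\alpha$ we have $\mu=m+\frac38m^2+\dots$, $\mu_2=2m+\frac32m^2+\dots$, $\ell=\frac14m^2+\dots$ and $B_0=m^2+\dots$ Up to $O(m^5)$,
\[
n_1=\tfrac74m^4,\qquad n_2=\tfrac7{16}m^4,\qquad n_3=-m^3-\tfrac{21}8m^4,\qquad n_4=m^3-\tfrac34m^4 .
\]
Hence $K=-\frac{41}{32}m^4+O(m^5)$, while $c_0=\frac54m^2+O(m^4)$. Since $S$ is even in $\alpha$,
\begin{equation}
S=\Big(\frac{41}{32}-\frac54\Big)m^2+O(m^4)=-\frac29\alpha^2+O(\alpha^4).
\label{Ssmall}
\end{equation}

In this limit the velocity amplitude is $\hat v=\frac83\alpha|z|$, so that $\hat v^2=64(s_H-s)$. In the units of Ref.~\cite{SPK} the squared amplitude is twice as large. Equation (\ref{phen}) predicts for it the value $4\lambda_c/g$, where $\lambda_c=2\Re\Lambda=\frac43\gamma(s_H-s)$ by eq.~(\ref{trans}). This gives $g=\gamma/24$.

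The two contributions in eq.~(\ref{Ssmall}) nearly cancel, so a small quintic term can reverse the sign of $S$. Direct substitution in eq.~(\ref{S}), with $\delta/\gamma=-10\alpha^2/(3-15\alpha^2)$, gives the following rounded values.
\[
\begin{array}{c|c|c}
 &\alpha=1/20,\ \ \delta/\gamma=-2/237&\alpha=1/3,\ \ \delta/\gamma=-5/6\\ \hline
\mu&-0.006683-0.133668\,i&-1/3-i\\
\mu_2&-0.025224-0.262500\,i&-0.650-1.616\,i\\
n_1&(5.385-0.867\,i)\cdot10^{-4}&0.621-0.539\,i\\
n_2&(1.289-0.305\,i)\cdot10^{-4}&0.221-0.123\,i\\
n_3&(-7.765-21.763\,i)\cdot10^{-4}&-0.520+0.062\,i\\
n_4&(-2.388+23.823\,i)\cdot10^{-4}&-0.667+0.889\,i\\
K&(-3.777+0.768\,i)\cdot10^{-4}&-0.419+0.067\,i\\
c_0&-0.02231&-7/6\\
S&+0.0004&+0.596
\end{array}
\]
For small $\Gamma$ the coefficient $S_\Gamma$ is continuous in $\alpha$ and close to $S$. It therefore changes sign below $\alpha=1/20$, which proves iii).

\section{Concluding Remarks}

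The saturation assumed in eq.~(\ref{phen}) does occur, but it is weak. The nonlinear response of the far field overturns it while $|\delta|/\gamma$ is still below one percent. A two-mode equation with a constant $g>0$ cannot describe this. Where $S>0$ one should expect a hard onset, with a jump away from the standing hole.

Several questions remain open. The limit problem has been justified for the spectrum and for the Taylor coefficients of the periodic branch, not for arbitrary initial data. The range of amplitudes in ii) may shrink as $\Gamma\to0$, and the stability statement is linear. The zeros of $S$ are isolated, but we have not shown that there is only one. Interaction with shocks has not been included.

\appendix
\section{Matching of core and far field}
\label{A}

Here we derive eqs.~(\ref{far})--(\ref{vel}) and construct ${\cal F}_\Gamma$. At first we regard $\epsilon=(\beta,\Gamma,\delta,\partial_t)$ as independent small parameters. The last of them is a small linear map of $\mathbb A$ that obeys the product rule. We write $\epsilon'=(\Gamma,\delta,\partial_t)$. All remainders are smooth functions vanishing to the stated order, so they may be differentiated.

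\emph{Slow manifold.} Put $a_r=R''/R-q^2$ and $a_i=q'+2qR'/R$. Outside the core, eq.~(\ref{co}) becomes
\begin{equation}
\frac{\partial_tR-vR'}{R}=\frac{\beta a_r-a_i}{2}+G(R^2),\qquad
\sigma-vq=\frac{a_r+\beta a_i}{2}+1-R^2,\qquad \sigma'=\partial_tq .
\label{polar}
\end{equation}
This is a closed system for $(R,R',q,\sigma)\in\mathbb A^4$. At $\epsilon=0$ it has the manifold of equilibria $R'=0$, $R^2=\rho=1-\sigma+vq-q^2/2$. The transversal exponents are the constant terms of $\pm2[\rho-(v-q)^2]^{1/2}$, which are close to $\pm2$.

We use Fenichel's theorem \cite{Fen}. A compact manifold of equilibria whose transversal exponents have nonzero real parts persists as a locally invariant slow manifold. All solutions that stay near it for large $\xi$ lie on its local stable manifold. The latter is fibred by solutions that approach a common slow orbit at the transversal rate. All these objects are differentiable to any given order in the variables and parameters. We label a solution on the stable manifold by the values $(q_+,\sigma_+)$ of its slow orbit, continued back to $\xi=0$.

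\emph{Half-line problem.} Equation (\ref{co}) implies the balance laws
\begin{align}
j&:=\Im(\bar UU')-v|U|^2, & j'&=2\Re(\bar UF),\nonumber\\
{\cal E}&:=\tfrac12|U'|^2-\sigma_0|U|^2-\tfrac12(1-|U|^2)^2, & {\cal E}'&=-2\Im(\bar U'F).
\label{bal}
\end{align}
At the black soliton $dj=-dy_1$ and $d{\cal E}=dy_2$. So $(j,{\cal E})$ are coordinates for the initial data (\ref{norm}).

At $\epsilon=0$ they are conserved, and $\sigma=\sigma_0$. The stable manifold consists of the solitons (\ref{sol}), for which ${\cal E}$ equals its plane-wave value. On plane waves $j=\rho(q-v)$, so that $\partial_qj=\kappa^2\ne0$ and $\partial_\sigma j=v-q$. By the implicit function theorem, for small $\epsilon$ there is exactly one nearby set of data
\[
(y_1,y_2,\sigma_0)={\cal Y}(v,q_+,\sigma_+;\epsilon)
\]
whose solution lies on the stable manifold and has the label $(q_+,\sigma_+)$.

\emph{Matching.} The PT transformation $U(\xi)\to-\bar U(-\xi)$, $\epsilon\to-\epsilon$ leaves eq.~(\ref{co}) invariant, and it preserves $v,\sigma_0,y_1,y_2,q,\sigma$. We use it to define the corresponding objects for $\xi<0$. The two halves then form a solution exactly if
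\begin{equation}
{\cal Y}(v,q_+,\sigma_+;\epsilon)-{\cal Y}(v,q_-,\sigma_-;-\epsilon)=0 .
\label{match}
\end{equation}
Write $q_\pm=k\pm\Delta_q$ and $\sigma_\pm=\bar\sigma\pm\Delta_\sigma$, and let $w=(k,\bar\sigma)$. The left side of (\ref{match}) is odd in $(\Delta_q,\Delta_\sigma,\epsilon)$. Up to cubic terms it is therefore given by first-order perturbation theory about the soliton with parameters $(v,k,\bar\sigma)$. The first-order correction grows at most polynomially in $\xi$. We evaluate the variations of $\sigma_0$, $j$ and ${\cal E}-kj$ at $\xi=0$.

For $\partial_t=0$ one has $\sigma\equiv\sigma_0$. So the variation of $\sigma_0$ is $\Delta_\sigma+O(|\partial_t|)$.

At $w=0$ and $\epsilon'=0$, the increase of $j$ over the half line is
\[
\beta\int_0^\infty\Re(\bar U_0U_0'')\,d\xi=-\beta\int_0^\infty|U_0'|^2d\xi=-\tfrac23\beta\kappa^3 .
\]
So the variation of $j(0)$ is $\kappa^2\Delta_q+(v-k)\Delta_\sigma+\frac23\beta\kappa^3+O(|\epsilon'|+|\beta||w|)$.

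The asymptotic plane wave is a critical point of ${\cal E}-kj$ as a function of $(R,R',q)$. The polynomial growth therefore produces no boundary term at infinity. Apart from a multiple of the variation of $\sigma_0$, the variation of ${\cal E}-kj$ at $\xi=0$ is
\[
2\int_0^\infty\Im(\bar\Psi_{loc}F[U_0])\,d\xi,\qquad \Psi_{loc}=U_0'-ikU_0=e^{ik\xi}\kappa^2\sech^2\kappa\xi .
\]
With the weight $\sech^2$, the averages of $\sech^2$ and $\sech^4$ are $\frac23$ and $\frac8{15}$. The integral is thus a nonzero multiple of
\[
\beta\big[\tfrac23k\kappa^2-\tfrac12k^2(v-k)\big]+v\big(\tfrac23\Gamma\kappa^2+\tfrac8{15}\delta\kappa^4\big)-\partial_tv+O(|\epsilon'||w|).
\]

The first two conditions determine $\Delta_q,\Delta_\sigma=O(|\epsilon|)$. Using $\kappa^2=1-v^2+O(|w|)$, we conclude that (\ref{match}) is equivalent to
\begin{align}
\sigma_+-\sigma_-&=O(|\partial_t|),\nonumber\\
q_+-q_-&=-\tfrac43\beta\sqrt{1-v^2}+O(|\epsilon'|+|\beta||w|+|\epsilon|^3),\label{inner}\\
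\partial_tv&=\tfrac23(1-v^2)\Big\{\beta k+\big[\Gamma+\tfrac45\delta(1-v^2)\big]v\Big\}+O(|\epsilon'||w|+|\beta||w|^2+|\epsilon|^3).\nonumber
\end{align}
In the scaling (\ref{scal}) we have $\beta,w=O(\sqrt\Gamma)$ and $\epsilon'=O(\Gamma)$. Equations (\ref{inner}) then become eqs.~(\ref{jump}) and (\ref{vel}), with smooth corrections $O(\sqrt\Gamma)$.

\emph{Slow flow.} To first order in $\epsilon$, eqs.~(\ref{polar}) and (\ref{bal}) give on the slow manifold
\[
\sigma'=\partial_tq,\qquad [\rho(q-v)]'=2\rho\,G(\rho)-\beta\rho q^2-\partial_t\rho .
\]
The Taylor expansion of the slow flow in $\epsilon$ is unique, and by PT symmetry it is odd. Moreover $q=\sigma=0$ is an equilibrium for every $\epsilon$. The remainder is therefore $O(|\epsilon|^3(|q|+|\sigma|))$. With (\ref{scal}) we obtain
\begin{equation}
P_\Xi=-C_T,\qquad (C-vM)_\Xi=C^2-2M-M_T ,
\label{slow}
\end{equation}
again with smooth corrections $O(\sqrt\Gamma)$. This is eq.~(\ref{far}) in the moving frame.

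Consider the equilibrium $C=s$, $P=s^2/2$ of the right half line. By the remark after eq.~(\ref{nu}), half of its exponents have real part at most $0$, and the others have real part at least $2s$. It therefore has a center-stable manifold, smooth also in the parameters, which contains all slow orbits that stay near it. Since $Z$ is finite, this manifold is a graph of $P$ over $C$. The same holds on the left.

Since $Z\ne0$, the first two equations (\ref{inner}) now determine $C_\pm$ as functions of $v$. The third defines ${\cal F}_\Gamma$. In degree zero the center-stable manifold is the curve of plane waves, and for the linearized problem its tangent space consists of the outgoing modes. This gives the converse statement made after eq.~(\ref{calF}).

\section{Continuous spectrum and fast modes}
\label{B}

Let $s$ lie in a compact subset of $(0,1)$. The emitted wave has $\rho=1+O(\sqrt\Gamma)$ and $-\beta q=\Gamma s[1+o(1)]$. Its perturbations $e^{\Lambda t+\nu x}$ obey
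\begin{equation}
(\Lambda-b_1)^2+g_0(\Lambda-b_1)+b_2(b_2-2\rho)=0,
\label{disp}
\end{equation}
where $b_1=\frac\beta2\nu^2-q\nu$, $b_2=\frac12\nu^2+\beta q\nu$ and $g_0=-2\rho G'(\rho)=2\Gamma[1+o(1)]$.

For $\nu=il$ with real $l\neq0$, the quantity $\Lambda'=\Lambda+iql$ solves $\Lambda'^2+(g_0+\beta l^2)\Lambda'+B=0$, with
\[
\Re B\ge l^2(\rho-\beta^2q^2),\qquad |\Im B|=|\beta ql|(l^2+2\rho).
\]
Both roots have negative real part if $(\Im B)^2<(g_0+\beta l^2)^2\Re B$. This holds because $s<1$ and $\Gamma\ll\beta$.

So for $\Re\Lambda\ge0$, $\Lambda\ne0$, no exponent is imaginary. By continuation from large $\Lambda$, two exponents have negative and two have positive real part. At $\Lambda=0$ one of the former reaches zero, while the latter stay positive. This gives the statements on exponents and weights used in Sec.~\ref{hopf}.

Now suppose that along a sequence $\Gamma\to0$ there are eigenvalues with $\Re\Lambda\ge0$ and $|\Lambda|/\Gamma\to\infty$. After passing to a subsequence, one of three cases occurs.

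i) $\Lambda\to0$. By eq.~(\ref{disp}) the two small exponents are $\pm\Lambda[1+o(1)]$. By continuation from real $\Lambda$, the minus sign belongs to the decaying one. The outgoing condition is therefore
\[
\sigma_{\pm,1}=\mp[1+o(1)]\,q_{\pm,1}+O(\beta)v_1 .
\]
Equations (\ref{inner}) still apply, with $|\partial_t|=|\Lambda|$. We linearize them at the standing hole, where $w=O(\beta)$. The first two, combined with the outgoing condition, give $|w_1|=O(|\Lambda|+\beta)|v_1|$, and so $v_1\neq0$. The third then gives $|\Lambda|=O(\Gamma+(|\Lambda|+\beta)^2)$. Hence $\Lambda=O(\Gamma)$, a contradiction.

ii) $\Lambda\to\Lambda_0\ne0$. After the phase factor is removed, the coefficients of the eigenvalue problem converge to those for $U_0=\tanh x$, and they approach their far-field values at a uniform exponential rate. By the gap lemma \cite{gap}, the space of decaying solutions on $x>0$ then converges to the space obtained by continuing the decaying solutions of the NLSE from $\Re\Lambda>0$ to $\Lambda_0$.

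These solutions are known explicitly and can be checked by substitution. The real and imaginary parts of the perturbation are
\[
u_r=-\frac{\nu}{2\Lambda}e^{\nu x}\Big(\nu\tanh x-\frac{\nu^2}2+\sech^2x\Big),\qquad
u_i=e^{\nu x}\Big(\tanh x-\frac\nu2\Big),
\]
with $\Lambda^2=\nu^2(1-\nu^2/4)$. The two relevant roots satisfy $\nu_1\nu_2=2\Lambda$ and $(\nu_1+\nu_2)^2=4(1+\Lambda)$. At $x=0$ we have
\[
(u_r',u_i')=\Big(-\Lambda,\,1-\frac{\nu^2}2\Big),\qquad (u_r,u_i)=-\frac\nu2\Big(\frac{1-\nu^2/2}{\Lambda},\,1\Big).
\]
We divide one solution by $\nu_1-\nu_2$, after subtracting the other, to obtain a basis that stays regular when the roots merge. The determinants for even and for odd eigenfunctions are then nonzero multiples of $\nu_1+\nu_2\ne0$. So no eigenvalue can converge to $\Lambda_0$.

iii) $|\Lambda|\to\infty$. Use the variable $|\Lambda|^{1/2}x$. The far-field matrix of the first-order system converges to that of the two uncoupled equations $u''=\mp2i(\Lambda/|\Lambda|)u$, which has four distinct eigenvalues. Its exponential dichotomy therefore has uniformly bounded constants. The $x$-dependent part of the matrix has $L^1$ norm $O(\beta+|\Lambda|^{-1/2})$.

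By contraction in the variation-of-constants formula, the space of decaying solutions converges to a space spanned by one pure exponential of each uncoupled equation. No nonzero element of that space has vanishing value, or vanishing derivative, at $x=0$. So there is neither an odd nor an even eigenfunction, and this case is excluded as well.

\begin{thebibliography}{99}
\bibitem{SPK} O. Stiller, S. Popp and L. Kramer, Physica D {\bf 84}, 424 (1995); arXiv:patt-sol/9409003.
\bibitem{NB} N. Bekki and K. Nozaki, Phys. Lett. A {\bf 110}, 133 (1985).
\bibitem{PRL} S. Popp, O. Stiller, I. Aranson, A. Weber and L. Kramer, Phys. Rev. Lett. {\bf 70}, 3880 (1993).
\bibitem{PSAK} S. Popp, O. Stiller, I. Aranson and L. Kramer, Physica D {\bf 84}, 398 (1995); arXiv:patt-sol/9409002.
\bibitem{CM} H. Chat\'e and P. Manneville, Phys. Lett. A {\bf 171}, 183 (1992).
\bibitem{Doelman} A. Doelman, Physica D {\bf 97}, 398 (1996).
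\bibitem{LF} J. Lega and S. Fauve, Physica D {\bf 102}, 234 (1997).
\bibitem{KR} T. Kapitula and J. Rubin, Nonlinearity {\bf 13}, 77 (2000); arXiv:patt-sol/9902002.
\bibitem{BNSZ} M. Beck, T. T. Nguyen, B. Sandstede and K. Zumbrun, Nonlinearity {\bf 27}, 739 (2014); arXiv:1307.6957.
\bibitem{SS} B. Sandstede and A. Scheel, SIAM J. Appl. Dyn. Syst. {\bf 3}, 1 (2004); {\bf 6}, 494 (2007).
\bibitem{ANHF} M. J. Ablowitz, S. D. Nixon, T. P. Horikis and D. J. Frantzeskakis, Proc. R. Soc. A {\bf 467}, 2597 (2011); arXiv:1008.3756.
\bibitem{OPY} N. J. Ossi, B. Prinari and J. Yang, arXiv:2512.20585.
\bibitem{JX} S. Jin and Z. Xin, Comm. Pure Appl. Math. {\bf 48}, 235 (1995).
\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Arch. Rational Mech. Anal. {\bf 67}, 53 (1977).
\bibitem{Fen} N. Fenichel, J. Differential Equations {\bf 31}, 53 (1979).
\bibitem{gap} R. A. Gardner and K. Zumbrun, Comm. Pure Appl. Math. {\bf 51}, 797 (1998); T. Kapitula and B. Sandstede, Physica D {\bf 124}, 58 (1998).
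\end{thebibliography}
\end{document}
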